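# The operator Bernstein inequality by the second derivative test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp operator Bernstein inequality of Aleksandrov and Peller, for differences of every order and for unbounded self-adjoint operators. Duhamel's formula gives a crude bound on all derivatives of $f(A+tK)$, and the second derivative test turns this crude bound into the sharp one. No form of the scalar Bernstein inequality is assumed, and the operator $A$ is never approximated.

## 1. The theorem and its history

Write $\|f\|_\infty=\sup_{\mathbb R}|f|$ and

$$
\beta(\tau)=2\sin\frac{\min(\tau,\pi)}2,\qquad
(\Delta_K^mf)(A)=\sum_{j=0}^m(-1)^{m-j}\binom mj f(A+jK).
$$

**Theorem** (Aleksandrov–Peller [1, Theorems 5.4 and 5.8]). *Let $f$ be an entire function of exponential type at most $\sigma$, bounded on $\mathbb R$. Let $A$ be self-adjoint, possibly unbounded, and let $K$ be bounded and self-adjoint. Then for every $m\ge1$,*

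$$
\|(\Delta_K^mf)(A)\|\le\beta(\sigma\|K\|)^m\,\|f\|_\infty\le\sigma^m\|K\|^m\|f\|_\infty. \tag{1}
$$

The case $m=1$ reads $\|f(A)-f(B)\|\le\beta(\sigma\|A-B\|)\|f\|_\infty$. The function $e^{i\sigma x}$ shows that the constant is sharp. This is the central result of [1], and that paper's Hölder–Zygmund estimates for unbounded operators rest on it.

### Previous proofs

With unspecified constants, the bound is due to Peller [4] for $m=1$ and follows from [5, 2] for general $m$. Those proofs use multiple operator integrals.

The simplest proof of the sharp bound known to me is that of [1], whose first-order argument is repeated in the surveys [3, §1.4] and [6, §7]. It has three parts.

1. Bernstein's sharp scalar difference inequality is derived from the sampling theorem. One expands $(f(z)-f(-z))/z$ in a cardinal series, determines the signs of the coefficients, and sums their absolute values.
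2. For bounded $A$, von Neumann's inequality shows that $f(A+zK)$ has exponential type at most $\sigma\|K\|$. A vector-valued version of part 1 then applies.
3. An unbounded $A$ is approximated by bounded operators. In [1] this uses a convergence lemma from [2], a Phragmén–Lindelöf bound and the vector-valued Vitali theorem. The last two can be avoided by passing to the limit in the final inequality, but the convergence lemma is still needed.

Other proofs of scalar Bernstein inequalities use interpolation formulas, integral representations, the location or counting of zeros, or the arcsine series in a Banach algebra. See [7–10].

### What is new

The statements in this paper are known. The contribution is the proof.

Its main idea is to maximize $(g^{(n)})^2+(g^{(n+1)})^2$ over the point **and over the order $n$**. If the desired inequality fails, the second derivative test moves the maximum from order $n$ to order $n+2$. This cannot continue forever if the derivatives tend to zero. I have not seen this argument elsewhere.

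It replaces part 1 by a computation of two derivatives, with no extremal formula to find and no series to sum. Its input is only a crude bound on the real line, which Duhamel's formula provides for bounded and unbounded $A$ alike. So one standard estimate replaces both parts 2 and 3.

Apart from calculus and the Arzelà–Ascoli theorem, we use only the spectral theorem and the following textbook fact, which puts the hypothesis on $f$ in Fourier form.

**Paley–Wiener theorem** [12, Theorem 19.3]. *If $F$ is entire, $|F(z)|\le Ce^{a|z|}$, and $F\in L^2(\mathbb R)$, then $F(x)=\int_{-a}^a\varphi(s)e^{isx}\,ds$ for some $\varphi\in L^2[-a,a]$.*

Several ideas are borrowed.

- Working along the line $A+tK$ comes from [1].
- Bounding operator derivatives by Fourier inversion and Duhamel's formula is standard; see, for example, [11].
- Inequality (2) below is the classical inequality of Szegő, Boas and Duffin–Schaeffer; see [7, 9].
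- The principle that a growth rate determines the sharp constant underlies the Katsnelson–Browder–Sinclair theorem on hermitian elements; see [10].
- The first derivative test for $g^2+g'^2$ is an old device, used for instance in Problem A6 of the 1976 Putnam competition.

Sections 2 and 3 contain the whole proof. Section 4 recovers the other principal estimates of [1].

## 2. A calculus lemma

Put $\Delta g(t)=g(t+1)-g(t)$.

**Lemma.** *Let $g:\mathbb R\to\mathbb R$ be smooth. Suppose that for some $C,\tau\ge0$ we have $\|g^{(n)}\|_\infty\le C\tau^n$ for all $n\ge0$. Then*

$$
g'^2+\tau^2g^2\le\tau^2\|g\|_\infty^2 \tag{2}
$$

*and*

$$
\|\Delta^mg\|_\infty\le\beta(\tau)^m\|g\|_\infty\qquad(m\ge1). \tag{3}
$$

Note that $C$ does not appear in the conclusions.

**Proof.** Fix $\lambda>\tau$ and put

$$
G(t)=g(t/\lambda),\qquad G_n=G^{(n)},\qquad E_n=G_n^2+G_{n+1}^2,\qquad M=\sup_{n\ge0,\ t\in\mathbb R}E_n(t).
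$$

Then $\|E_n\|_\infty\to0$. We claim that $M\le\|G\|_\infty^2$. Taking $n=0$ and letting $\lambda\downarrow\tau$ then gives (2).

Suppose that $M>\|G\|_\infty^2$. We may assume that $M$ is attained. Indeed, $E_n(t_k)\to M$ for some fixed $n$ and some sequence $t_k$. By Arzelà–Ascoli, a subsequence of the translates $G(\cdot+t_k)$ converges locally uniformly with all derivatives. Replace $G$ by the limit. This increases neither $\|G\|_\infty$ nor any $\|E_j\|_\infty$, and now $E_n(0)=M$.

There is then a pair $(n,t)$ with

$$
E_n(t)=M\quad\text{and}\quad G_{n+1}(t)\ne0. \tag{$*$}
$$

To see this, take any pair with $E_n(t)=M$. If $G_{n+1}(t)=0$, then $G_n(t)^2=M>\|G\|_\infty^2$. Hence $n\ge1$, and $(n-1,t)$ satisfies $(*)$.

At a pair satisfying $(*)$, the first and second derivative tests give

$$
\begin{aligned}
0=E_n'&=2G_{n+1}(G_n+G_{n+2}), &&\text{so}\quad G_{n+2}=-G_n;\\
0\ge E_n''&=2G_{n+1}(G_{n+1}+G_{n+3}), &&\text{so}\quad |G_{n+3}|\ge|G_{n+1}|.
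\end{aligned}
$$

The other term of $E_n''$, namely $2G_{n+2}(G_n+G_{n+2})$, vanishes at $t$ by the first line. Thus $(n+2,t)$ also satisfies $(*)$. Repeating, we get $E_{n+2k}(t)=M>0$ for every $k$, which contradicts $\|E_j\|_\infty\to0$. This proves (2).

For (3), take $c>\|g\|_\infty$ and put $\theta=\arcsin(g/c)$. By (2), $|\theta'|\le\tau$, so $|\Delta\theta|\le\min(\tau,\pi)$. Therefore

$$
|\Delta g|=c\,|\Delta\sin\theta|\le2c\sin\frac{|\Delta\theta|}2\le c\,\beta(\tau).
$$

Letting $c\downarrow\|g\|_\infty$ gives (3) for $m=1$. Since $\Delta g$ satisfies the hypothesis with $2C$ in place of $C$, the general case follows by iteration. ∎

## 3. Proof of the theorem

Fix $\varepsilon>0$ and put $a=\sigma+2\varepsilon$. By the Paley–Wiener theorem,

$$
F(x):=f(x)\frac{\sin\varepsilon x}{\varepsilon x}=\int_{-a}^a\varphi(s)e^{isx}\,ds,\qquad \varphi\in L^1[-a,a]. \tag{4}
$$

For unit vectors $u,v$, define

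$$
g(t)=\operatorname{Re}\langle F(A+tK)u,v\rangle
=\operatorname{Re}\int_{-a}^a\varphi(s)\langle e^{is(A+tK)}u,v\rangle\,ds.
$$

By the spectral theorem, $\|g\|_\infty\le\|F\|_\infty\le\|f\|_\infty$.

Fix $t$, put $B=A+tK$, and let $h$ be real. Differentiating $r\mapsto e^{i(s-r)B}e^{ir(B+hK)}$ on the common domain of $B$ and $B+hK$ gives Duhamel's formula

$$
e^{is(B+hK)}=e^{isB}+ih\int_0^se^{i(s-r)B}Ke^{ir(B+hK)}\,dr, \tag{5}
$$

where the integral is taken in the strong sense. Iterating it gives

$$
e^{is(B+hK)}=\sum_{n\ge0}h^nD_n(s),\qquad \|D_n(s)\|\le\frac{(|s|\,\|K\|)^n}{n!}.
$$

Indeed, $D_n(s)$ is the integral of a product of unitaries and $n$ copies of $K$ over a simplex of volume $|s|^n/n!$. The remainder after $n$ terms is $h^n$ times an integral of the same kind, so it tends to zero.

Inserting this series in the formula for $g(t+h)$ shows that $g$ is smooth and that

$$
|g^{(n)}(t)|\le\|\varphi\|_{L^1}(a\|K\|)^n\qquad(n\ge0,\ t\in\mathbb R).
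$$

The lemma now gives $|\Delta^mg(0)|\le\beta(a\|K\|)^m\|f\|_\infty$. Taking the supremum over $u$ and $v$, we obtain

$$
\|(\Delta_K^mF)(A)\|\le\beta(a\|K\|)^m\|f\|_\infty .
$$

As $\varepsilon\to0$, we have $a\to\sigma$, and $F\to f$ pointwise and boundedly. Hence $F(A+jK)\to f(A+jK)$ strongly for each $j$, and (1) follows. ∎

## 4. The other principal estimates

This section is not needed for the theorem. It shows that the main applications in [1] also require no lemma from that paper.

### 4.1. Hölder–Zygmund classes and moduli of continuity

Fix a Schwartz function $V$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put

$$
V_n(x)=2^nV(2^nx),\qquad f_n=f*(V_n-V_{n-1}).
$$

The Hölder–Zygmund class $\Lambda_\alpha$ carries the seminorm $\|f\|_{\Lambda_\alpha}=\sup_{n\in\mathbb Z}2^{n\alpha}\|f_n\|_\infty$. Below, $c$ denotes constants depending only on $m$, $\alpha$ and $V$.

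**Corollary 1** ([1, Theorems 6.5 and 7.1]). *Let $A$ and $K$ be as in the theorem, with $\delta=\|K\|>0$.*

*(a) If $0<\alpha<m$ and $f\in\Lambda_\alpha$, then*

$$
\sum_{n\in\mathbb Z}\|(\Delta_K^mf_n)(A)\|\le c\,\|f\|_{\Lambda_\alpha}\,\delta^\alpha .
$$

*(b) Let $\omega\ge0$ be nondecreasing with $\omega(2t)\le2^m\omega(t)$. Let $f$ be continuous with $\|\Delta_t^mf\|_\infty\le\omega(t)$ for all $t>0$. If $2^{-N}<\delta\le2^{1-N}$, then*

$$
\sum_{n\le N}\|(\Delta_K^mf_n)(A)\|+\|(\Delta_K^m(f-f*V_N))(A)\|
\le c\,\delta^m\int_\delta^\infty\frac{\omega(t)}{t^{m+1}}\,dt .
$$

In each case, [1] defines $(\Delta_K^mf)(A)$ as the sum of the operators whose norms appear on the left. So the same bounds hold for $\|(\Delta_K^mf)(A)\|$.

**Proof.** We use the dyadic summation of [1, 2]. The Fourier transform of $f_n$ is supported in $[-2^{n+1},2^{n+1}]$. If $f_n$ is bounded, (4) therefore holds for it with $\sigma=2^{n+1}$, and Section 3 gives

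$$
\|(\Delta_K^mf_n)(A)\|\le2^m\min(1,2^n\delta)^m\|f_n\|_\infty. \tag{6}
$$

Part (a) follows by summing two geometric series.

For (b), we first prove the usual Jackson estimate. Since $\Delta_1^mf$ is bounded, $f$ has polynomial growth. Put

$$
\rho=(-1)^m\int V_{n-1}(y)\,\Delta_{-y}^mf\,dy .
$$

The inequality $\omega(\lambda t)\le(1+2\lambda)^m\omega(t)$ gives $\|\rho\|_\infty\le c\,\omega(2^{-n})$.

The function $f-\rho$ is a linear combination of convolutions of $f$ with the kernels $V_{n-1}(\cdot/j)$, $1\le j\le m$. Their Fourier transforms are supported in $[-2^n,2^n]$, so $(f-\rho)*V_n=f-\rho$. Hence

$$
\|f-f*V_n\|_\infty=\|\rho-\rho*V_n\|_\infty\le c\,\omega(2^{-n}),
$$

and consequently $\|f_n\|_\infty\le c\,\omega(2^{-n})$.

Use (6) for the terms with $n\le N$, and the trivial bound $2^m\|f-f*V_N\|_\infty$ for the last term. The left side of (b) is then at most

$$
c\sum_{n\le N}(2^n\delta)^m\omega(2^{-n})
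\le c\sum_{k\ge0}2^{-km}\omega(2^k\delta)
\le c\,\delta^m\int_\delta^\infty\frac{\omega(t)}{t^{m+1}}\,dt .\qquad∎
$$

### 4.2. Unitary operators

**Corollary 2** ([1, §5.3]). *Let $f(z)=\sum_{|k|\le d}c_kz^k$ satisfy $|f|\le1$ on the unit circle. For unitary $U$ and $W$,*

$$
\Big\|\sum_{j=0}^m(-1)^{m-j}\binom mj f(W^jU)\Big\|\le d^m\|W-I\|^m .
$$

**Proof.** Write $W=e^{iH}$ with $H$ self-adjoint and $\|H\|\le\pi$, so that $\|W-I\|=\beta(\|H\|)$. For unit vectors $u,v$, put $g(t)=\operatorname{Re}\langle f(e^{itH}U)u,v\rangle$. Then $|g|\le1$, and the Leibniz rule gives $|g^{(n)}|\le(\sum|c_k|)(d\|H\|)^n$. By the lemma, the norm in question is at most $\beta(d\|H\|)^m$. Finally, $\beta(d\|H\|)\le d\,\beta(\|H\|)$ by concavity. ∎

### 4.3. Quasicommutators and operator ideals

Let $\|X\|_{(k)}$ be the sum of the first $k$ singular values of a bounded operator $X$. We use the standard formulas

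$$
\|X\|_{(k)}=\inf_{X=X_1+X_2}\big(\|X_1\|_{S_1}+k\|X_2\|\big)
=\sup\Big|\sum_{j}\langle Xe_j,e_j'\rangle\Big|. \tag{7}
$$

Here $S_1$ is the trace class, and the supremum is over pairs of orthonormal systems of the same length, at most $k$.

**Corollary 3** ([1, Theorems 5.5 and 5.6]). *Let $f$ be as in the theorem, and let $A,B$ be self-adjoint. Let $R$ be a bounded operator mapping the domain of $B$ into that of $A$, with $AR-RB$ bounded. Then for all $k\ge1$,*

$$
\|f(A)R-Rf(B)\|_{(k)}\le\sigma\|f\|_\infty\|AR-RB\|_{(k)} .
$$

By the definition of the majorization property, the same inequality then holds in every quasinormed ideal with that property. This includes the Schatten classes $S_p$, $p\ge1$.

**Proof.** With $F,\varphi,a$ as in (4), put

$$
T_{A,B}(X)=i\int_{-a}^a\varphi(s)\int_0^se^{i(s-r)A}Xe^{irB}\,dr\,ds .
$$

By (5), this is the upper right corner of the derivative at $t=0$ of

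$$
F\left(\begin{pmatrix}A&0\\0&B\end{pmatrix}+t\begin{pmatrix}0&X\\X^*&0\end{pmatrix}\right).
$$

Applying (2) to the corresponding functions $g$ of Section 3 gives $\|T_{A,B}(X)\|\le a\|f\|_\infty\|X\|$.

For $X\in S_1$ and bounded $Y$, we have $\operatorname{tr}(T_{A,B}(X)Y)=\operatorname{tr}(XT_{B,A}(Y))$. So the same bound holds in $S_1$. By the first formula in (7), it holds in every norm $\|\cdot\|_{(k)}$.

Differentiating $r\mapsto e^{i(s-r)A}Re^{irB}$ on the domain of $B$ shows that

$$
T_{A,B}(AR-RB)=F(A)R-RF(B).
$$

Now let $\varepsilon\to0$. By the second formula in (7), the bound passes to the strong limit. ∎
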